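# Exact core-size law and stability of vortices in a dipolar spin-1 Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how the magnetic dipolar interaction sets the size of singular vortex cores in the mean-field theory of a spin-1 condensate. The polar-core spin vortex and the straight half-quantum vortex close their magnetic flux, and both depend on the dipolar coupling $c_d$ only through $c=c_2-4\pi c_d/3$. We prove that the core radius of either straight vortex equals the healing length of $c$, within explicit error bounds that vanish for $|c|\ll c_0$. This replaces the numerically inferred rule that the shorter of two healing lengths fixes the core size. The half-quantum core grows strictly with $c_d$ and diverges at $c_d=3c_2/4\pi$. We also prove that both straight vortices are energetically stable against all infinitesimal three-dimensional perturbations, at every dipolar strength with $|c|$ below a bound set by $c_0$. In an axisymmetric trap, the spin vortex appears at a sharp threshold, is the unique energy minimizer among states with a twofold axis, and has the straight-vortex core in the Thomas-Fermi limit.

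## I. Introduction

Condensates of chromium, dysprosium and erbium have made magnetic dipolar interactions (DIs) a practical tool in the study of superfluids [1]. When the atomic spin is free to rotate, the DI also acts inside vortex cores, which are filled by atoms in a different spin state [2]. Polar-core spin vortices and half-quantum vortices have both been imaged [3]. Numerical work predicts that the DI can put a spin vortex into the ground state [4,5], as a result of the tendency of magnetic flux to close [6].

Borgh, Lovegrove and Ruostekoski [7] simulated such cores and extracted two criteria. In the ferromagnetic (FM) phase, the core size follows the shorter of the spin healing length $\xi_F$ and a dipolar length $\xi_d/\sqrt2$. In the polar phase, the DI enlarges the core. These criteria rest on numerical solutions and a comparison of length scales, and give no formula for the crossover or the enlargement.

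On the mathematical side, the existence and shape of half-quantum vortex profiles are known for two-component systems with contact interactions [8,9]. Stability has been analyzed for scalar vortices [10], for vortices with winding in both components [11], and for nematic defects [12]. Global minimality of the scalar vortex in a disk was settled recently [13]. These works include neither the spin-1 degrees of freedom nor the DI.

Here we replace both criteria of Ref. [7] by a single law with proven error bounds, and we prove stability and minimality statements for the full nonlocal energy. The results are stated in Sec. III and proved in the appendices. No numerical solution is used.

## II. Mean-field theory and flux closure

### A. Energy functional

We work at zero magnetic field and chemical potential $\mu>0$. With density $n=|\Psi|^2$ and spin density $\mathbf F=n\langle\hat{\mathbf F}\rangle$, the energy density is

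$$
\frac{\hbar^2}{2M}|\nabla\Psi|^2+(V-\mu)n+\frac{c_0}{2}n^2+\frac{c_2}{2}|\mathbf F|^2+\frac{c_d}{2}\mathbf F\cdot\boldsymbol{\mathcal B},
$$

where $c_d\ge0$ and

$$
\mathcal B_\alpha(\mathbf x)=-\,\mathrm{p.v.}\!\int F_\beta(\mathbf x+\mathbf y)\,\partial_\alpha\partial_\beta|\mathbf y|^{-1}d^3y .
$$

In Fourier space the kernel is $(4\pi/3)(3\hat k_\alpha\hat k_\beta-\delta_{\alpha\beta})$. The dipolar energy therefore has the standard decomposition [6]

$$
E_d=-\frac{2\pi}{3}c_d\|\mathbf F\|^2+2\pi c_d\|\mathsf P\mathbf F\|^2, \tag{1}
$$

where $\|\cdot\|$ is the $L^2$ norm and $\mathsf P=\hat{\mathbf k}\hat{\mathbf k}$. The last term is the stray-field energy, which vanishes exactly when $\nabla\cdot\mathbf F=0$. The first term shifts $c_2$ to

$$
c=c_2-\frac{4\pi}{3}c_d .
$$

In the Cartesian spin basis, $\Psi=\mathbf u+i\mathbf v$ with $\mathbf u,\mathbf v\in\mathbb R^3$. Then $\mathbf F=2\mathbf u\times\mathbf v$ and $|\mathbf F|^2=n^2-|\Psi\cdot\Psi|^2$. We define

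$$
g=c_0+\min(c,0),\qquad \epsilon=|c|/g,\qquad \kappa=4\pi c_d/g,
$$

and assume $0<\epsilon<1$ throughout. This covers the spin-1 parameters of Ref. [7], where $\epsilon<0.1$.

We measure density in units of $n_b=\mu/g$ and length in units of $\hbar/\sqrt{2M\mu}$. With $U=V/\mu-1$, the energy becomes

$$
\mathcal E=\int\Big[|\nabla\Psi|^2+Un+\frac{n^2}{2}+\frac\epsilon2S^2\Big]+\frac\kappa2\|\mathsf P\mathbf F\|^2 . \tag{2}
$$

Here $S=|\Psi\cdot\Psi|$ if $c<0$, and $S=|\mathbf F|$ if $c>0$.

### B. Vortex states

Let $(r,\theta,z)$ be cylindrical coordinates. For real axisymmetric functions $a,b$, put $n=a^2+b^2$ and $m=a^2-b^2$. For $c<0$ we consider the tangential spin vortex

$$
\Psi_0=a\hat{\mathbf z}+ib\hat{\mathbf r},\qquad \mathbf F=2ab\,\hat{\boldsymbol\theta}.
$$

For $c>0$ we consider the straight half-quantum vortex, with $a,b$ independent of $z$:

$$
\Psi_0=(\psi_+,\psi_0,\psi_-)=(a,0,be^{i\theta}),\qquad \mathbf F=m\hat{\mathbf z}.
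$$

Both have $\nabla\cdot\mathbf F=0$, so the stray-field energy and its first variation vanish. Both therefore solve the full dipolar Gross-Pitaevskii equations if

$$
(-\Delta+V_a)a=0,\qquad(-\Delta+r^{-2}+V_b)b=0,\qquad V_{a,b}=U+n\pm\epsilon m. \tag{3}
$$

We use two geometries.

*Straight vortices* have $U=-1$. Appendix A justifies Eq. (2) for their compactly supported perturbations. We use the following published result [8,9]. For $0<\epsilon<1$, Eq. (3) has a unique regular radial solution with $a,b>0$ for $r>0$ and $a,b\to1/\sqrt2$. It satisfies

$$
a'\le0\le b',\qquad a,b=2^{-1/2}+O(r^{-2}),\qquad a',b'=O(r^{-3}). \tag{4}
$$

In particular, $a^2\ge1/2\ge b^2$.

*Trapped spin vortices* have a smooth axisymmetric $U$ that tends to infinity with at most polynomial growth. We assume that $-\Delta+U$ has a negative eigenvalue. The profile is a pair $a,b\ge0$ that minimizes $\mathcal E[a\hat{\mathbf z}+ib\hat{\mathbf r}]$. It exists by the direct method, since the trap gives compactness.

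We call a function *centered* if its mean vanishes on every circle around the $z$ axis. We call a state or perturbation centered if the components that vanish on the axis in $\Psi_0$ are centered. These are $\Psi_x,\Psi_y$ for the spin vortex and $\psi_0,\psi_-$ for the half-quantum vortex.

## III. Results

### A. Core size

The function $m$ measures the departure from the bulk spin state. The ratio $m/n$ equals $(1-|\langle\hat{\mathbf F}\rangle|^2)^{1/2}$ in the spin vortex and $|\langle\hat{\mathbf F}\rangle|$ in the half-quantum vortex. We define the core radius $R$ by

$$
\pi R^2=\int m^2\,d^2r .
$$

Let $\xi=\hbar/\sqrt{2M|c|n_b}$, which is $\epsilon^{-1/2}$ in our units. In terms of $\xi_F=\hbar/\sqrt{2M|c_2|n_b}$ and $\xi_d=\hbar/\sqrt{2Mc_dn_b}$,

$$
\frac1{\xi^2}=\left|\frac{\operatorname{sgn}c_2}{\xi_F^2}-\frac{4\pi}{3\xi_d^2}\right| . \tag{5}
$$

**Result 1.** *For both straight vortices,*

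$$
\boxed{\ \frac{\xi^2}{1+9\epsilon}\le R^2\le\frac{\xi^2}{1+\epsilon}\ } \tag{6}
$$

*and, at every $r>0$,*

$$
\frac1{1+2r^2/\xi^2}\le\frac mn\le\frac{2\xi}{r}. \tag{7}
$$

*At fixed $\mu$ and fixed $r>0$, the ratio $m/n$ strictly decreases with $c_d$ for the spin vortex and strictly increases with $c_d$ for the half-quantum vortex.*

Thus $R/\xi\to1$ as $\epsilon\to0$. By Eq. (7), a core size defined through a fixed threshold on $|\langle\hat{\mathbf F}\rangle|$, as in Ref. [7], also lies between two constant multiples of $\xi$.

#### 1. Spin vortex

For $c_2<0$, the inverse squares of the two healing lengths add. The shorter-length rule describes the two extremes of this law, with $\sqrt{3/4\pi}\,\xi_d$ taking the place of $\xi_d/\sqrt2$.

The difference matters already for $^{87}$Rb, where Ref. [7] quotes $c_0:c_2:c_d=10^4:-46.3:4.2$. There $\xi_F$ is much the shorter length, so the rule predicts no dipolar effect. Equation (6) shows that, at equal bulk density, the DI reduces $R$ by between 13% and 17%.

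#### 2. Polar condensate

For $c_2>0$, let $c_*=3c_2/4\pi$. Below this coupling,

$$
R=\frac{\xi_F}{\sqrt{1-c_d/c_*}}\,[1+O(\epsilon)],
$$

so the half-quantum core diverges at $c_*$. For $^{23}$Na, $c_*\simeq c_0/117$.

The endpoint is physical. For $c<0$, perturb the uniform polar state $a\hat{\mathbf z}$ by $i\nabla_\perp f$, with $f$ real. This creates no stray field. Its second-order energy density is $|\nabla\nabla_\perp f|^2-2\epsilon a^2|\nabla_\perp f|^2$, whose integral is negative for slowly varying $f$. The polar bulk is therefore unstable above $c_*$, where the straight spin vortex exists instead.

At $c_d=c_0/200$, Eq. (5) gives $\xi\simeq1.55\,\xi_F$ for sodium. Reference [7] reports a smaller enlargement of about 35% in a rotating trapped cloud. In that geometry an axial core magnetization cannot close its flux, and Result 1 does not apply directly.

### B. Stability of the straight vortices

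Let $Q[\chi]$ be the part of $\mathcal E[\Psi_0+\chi]-\mathcal E[\Psi_0]$ that is quadratic in $\chi$. Let $\delta_1\mathbf F$ be the linear change of the spin density.

**Result 2.** *For both straight vortices, every $\kappa\ge0$, and every smooth compactly supported $\chi:\mathbb R^3\to\mathbb C^3$,*

$$
Q[\chi]\ge\|\partial_z\chi\|^2+\frac\kappa2\|\mathsf P\delta_1\mathbf F\|^2 . \tag{8}
$$

*If $\chi$ is centered, then $\mathcal E[\Psi_0+\chi]\ge\mathcal E[\Psi_0]$, whatever the amplitude of $\chi$.*

Equation (8) requires no symmetry. It covers bending of the line, splitting or deformation of the core, and tilting of the spin texture.

The proof also applies at a fixed axial wave number $k\ne0$. For a transversely normalizable Bogoliubov mode with amplitudes $(\mathcal U,\mathcal V)$, it gives

$$
\omega\,(\|\mathcal U\|^2-\|\mathcal V\|^2)\ge k^2(\|\mathcal U\|^2+\|\mathcal V\|^2).
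$$

The frequency is therefore real, and $|\hbar\omega|\ge\hbar^2k^2/2M$ in physical units. This excludes a Kelvin-wave instability like the one found for polarized dipolar condensates in a lattice [14].

### C. Spin vortex in a trap

Let $\phi>0$ solve $(-\Delta+U+\phi^2)\phi=0$, and define

$$
\Lambda=\inf_f\frac{\int[|\nabla f|^2+(r^{-2}+U+\phi^2)f^2]}{\int\phi^2f^2},
$$

with $f$ axisymmetric. This number depends on the trap and on $\mu$, but not on the couplings.

**Result 3.** *Let $c<0$.*

*(a) The minimizers of $\mathcal E$ among centered states are exactly $e^{i\tau}(a\hat{\mathbf z}\pm ib\hat{\mathbf r})$, with $\tau$ constant. The profile is unique.*

*(b) A vortex is present, $b\not\equiv0$, if and only if*

$$
\frac{4\pi}{3}c_d-c_2>\frac\Lambda2c_0 . \tag{9}
$$

*(c) Above this threshold and at fixed $\mu$, $|\langle\hat{\mathbf F}\rangle|$ strictly increases with $c_d$ at every point off the axis.*

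*(d) Put the origin at any point on the axis where the local chemical potential is positive, and measure $V$ and $\mu$ from the value of $V$ there. Let $\tilde n,\tilde m$ belong to the straight vortex. There is $\lambda>0$, depending only on $\epsilon$, such that*

$$
\int e^{-2\lambda|\mathbf x|}\big[(n-\tilde n)^2+\epsilon(m-\tilde m)^2\big]\le2\int e^{-2\lambda|\mathbf x|}(U+1)^2 . \tag{10}
$$

Every state that is invariant under a joint rotation of space and spin by $2\pi/j$ about the axis, with $j\ge2$, is centered. Part (a) therefore shows that the planar tangential texture has lower energy than every other state with such a symmetry.

For a harmonic trap of fixed shape and Thomas-Fermi radius $R_{\rm TF}$, the right side of Eq. (10) is $O(R_{\rm TF}^{-4})$ at the center. It is $O(R_{\rm TF}^{-2})$ at any other fixed relative height inside the cloud. The trapped core thus converges to the core of Result 1, evaluated at the local density.

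The centering condition cannot be dropped in general. At $c_d=0$, a uniformly magnetized state with the same density has lower energy. Accordingly, Eq. (9) is the threshold within the centered class, and not the threshold for stability against escape from the trap.

## IV. Conclusions

The shrinking of FM cores and the growth of polar cores both follow from the single length (5). We have proved that this length is the core radius of the straight vortices to relative accuracy $O(\epsilon)$, and that both vortices are stable. The same core appears in a large trapped spin vortex. The divergence at $c_d=3c_2/4\pi$ could be tested by tuning $c_2$.

We have not proved minimality against uncentered perturbations of finite amplitude, or located the unrestricted ground state in a trap. Rotation, the precession-averaged DI and the spin-3 cores of Ref. [7] are also outside our results, although Eq. (1) holds for any spin.

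## Appendix A: Dipolar field of the straight vortices

Since $\mathbf F$ is not square integrable here, we define $\boldsymbol{\mathcal B}$ by integrating over $\delta<|\mathbf y|<L$ and taking $\delta\to0$, $L\to\infty$. When $\nabla\cdot\mathbf F=0$, the integrand is a divergence, and

$$
\boldsymbol{\mathcal B}(\mathbf x)=\lim\Big(\oint_{|\mathbf y|=L}-\oint_{|\mathbf y|=\delta}\Big)\hat{\mathbf y}\,[\hat{\mathbf y}\cdot\mathbf F(\mathbf x+\mathbf y)]\,d\Omega .
$$

The inner sphere contributes $-4\pi\mathbf F(\mathbf x)/3$. On the outer sphere, $\mathbf F$ tends in almost every direction to $\hat{\boldsymbol\theta}$ or to zero. That term vanishes by dominated convergence.

A compactly supported change $\delta\mathbf F$ therefore changes the dipolar energy by

$$
-\frac{2\pi}{3}c_d\int\big(|\mathbf F+\delta\mathbf F|^2-|\mathbf F|^2\big)+2\pi c_d\|\mathsf P\delta\mathbf F\|^2 .
$$

This is Eq. (2) for energy differences.

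## Appendix B: Minimality among centered states

We adapt the convexity argument used for nematic defects in Ref. [15]. From now on, $n$ and $m$ refer to the vortex profile. Put

$$
q_{a,b}[f]=\int\big(|\nabla f|^2+V_{a,b}|f|^2\big).
$$

**Positivity.** We claim that

$$
q_a[f]\ge0\ \text{ for all }f,\qquad q_b[f]\ge0\ \text{ for centered }f. \tag{B1}
$$

By Fourier expansion in $\theta$, it suffices to show that the two operators in Eq. (3) are nonnegative on axisymmetric functions. For straight vortices this follows from the positive solutions $a,b$, both in space and in each plane of constant $z$.

In a trap, replace $a$ by $(a^2+tf^2)^{1/2}$ with $t>0$. Its squared gradient is at most $|\nabla a|^2+t|\nabla f|^2$. Minimality at first order in $t$ gives $q_a[f]\ge0$. The same replacement for $b$ gives $q_b[fe^{i\theta}]\ge0$.

**Sign of $m$.** Equation (3) implies

$$
[-\Delta+V_a+2\epsilon b(a+b)](a-b)=b/r^2 .
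$$

In a trap, testing with $(b-a)_+$ and using (B1) gives $a\ge b$. For straight vortices this is part of Eq. (4). The profile is not zero, so the strong maximum principle gives $a>b$ and $m>0$.

**Energy identity.** Write $(\Psi_a,\Psi_b)=(\Psi_z,\Psi_\perp)$ for the spin vortex and $(\Psi_a,\Psi_b)=(\psi_+,\psi_-)$ for the half-quantum vortex. In both cases

$$
S\ge S_1:=|\Psi_a|^2-|\Psi_b|^2 .
$$

The first case is the triangle inequality, and the second is $|\mathbf F|\ge F_z$. Expanding the squares in Eq. (2) and using Eq. (3), we obtain for $\chi=\Psi-\Psi_0$

$$
\begin{aligned}
\mathcal E[\Psi]-\mathcal E[\Psi_0]={}&q_a[\chi_a]+q_b[\chi_b]+\tfrac12(q_a+q_b)[\chi_0]+\tfrac\kappa2\|\mathsf P\delta\mathbf F\|^2\\
&+\int\Big[\tfrac12(|\Psi|^2-n)^2+\tfrac\epsilon2(S-m)^2+\epsilon m(S-S_1)\Big].
\end{aligned} \tag{B2}
$$

The $\chi_0$ term is present only for the half-quantum vortex. For centered $\chi$, every term is nonnegative. This proves the minimality statements in Results 2 and 3(a).

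**Equality in a trap.** If (B2) vanishes, then $|\Psi|^2=n$ and $S=S_1=m$. Hence $|\Psi_z|=a$ and $|\Psi_\perp|=b$, which shows that the profile is unique.

The ground state of $q_a$ is simple, so $\Psi_z=a$ after removing a constant phase. Then $S=S_1$ forces $\Psi_\perp=i\mathbf v$ with $\mathbf v$ real.

Suppose $b\not\equiv0$. The centered zero modes of $q_b$ are spanned by $b\cos\theta$ and $b\sin\theta$. Hence $\mathbf v=b\,\mathsf O\hat{\mathbf r}$ for a constant matrix $\mathsf O\in O(2)$.

If $\kappa>0$, we also need $\nabla\cdot(ab\,\hat{\mathbf z}\times\mathsf O\hat{\mathbf r})=0$. For a rotation by an angle $\beta$, this divergence is $-\sin\beta\,\partial_r(rab)/r$, so $\mathsf O=\pm1$. For a reflection it is a second angular harmonic times $r\partial_r(ab/r)$. This cannot vanish identically, because $ab$ is square integrable and nonzero. This proves the uniqueness in Result 3(a) whenever the DI is present. At $c_d=0$, the list in (a) is to be read up to the constant spin rotations $\mathsf O$.

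**Threshold.** The only possible profile with $b=0$ is $a=\phi/\sqrt{1+\epsilon}$. For it,

$$
V_a=U+\phi^2,\qquad V_b=U+\phi^2-\frac{2\epsilon}{1+\epsilon}\phi^2 .
$$

Thus (B1) holds for this pair exactly when $2\epsilon/(1+\epsilon)\le\Lambda$. Condition (B1) is necessary for a minimizer, and it is sufficient by (B2). Since $2\epsilon/(1+\epsilon)=2|c|/c_0$, this proves Eq. (9).

## Appendix C: Comparison of profiles

We use a localized form of the Brezis-Oswald argument [16]. Let $(a,b)$ and $(\tilde a,\tilde b)$ be profiles for $(U,\epsilon)$ and $(\tilde U,\tilde\epsilon)$. Let $f_a$ be $a-\tilde a$, or its restriction to the set where it has a chosen sign.

For an axisymmetric cutoff $\eta$, test the equations for $a$ and $\tilde a$ with $\eta^2f_a$. This gives

$$
q_a[\eta f_a]+\tilde q_a[\eta f_a]+\int\eta^2(V_a-\tilde V_a)(a+\tilde a)f_a=2\int|\nabla\eta|^2f_a^2 . \tag{C1}
$$

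The same identity holds for $b$, with $\eta f_be^{i\theta}$ in the quadratic forms. All four forms are nonnegative by (B1).

**Monotonicity.** Take $U=\tilde U$ and $\epsilon>\tilde\epsilon$. Then

$$
\begin{aligned}
V_a-\tilde V_a&=(1+\epsilon)(a^2-\tilde a^2)+(1-\epsilon)(b^2-\tilde b^2)+(\epsilon-\tilde\epsilon)\tilde m,\\
V_b-\tilde V_b&=(1-\epsilon)(a^2-\tilde a^2)+(1+\epsilon)(b^2-\tilde b^2)-(\epsilon-\tilde\epsilon)\tilde m .
\end{aligned}
$$

Restrict $f_a$ to $\{a>\tilde a\}$ and $f_b$ to $\{b<\tilde b\}$. Put $X=(a^2-\tilde a^2)_+$ and $Y=(\tilde b^2-b^2)_+$. Since $\tilde m>0$, the potential terms of the two identities add up to at least

$$
\int\eta^2\big[(1+\epsilon)(X^2+Y^2)-2(1-\epsilon)XY\big]\ge2\epsilon\int\eta^2(X^2+Y^2).
$$

Now let $\eta\to1$. The right side of (C1) tends to zero because $f_a,f_b$ are square integrable. For straight vortices we work in the plane and use Eq. (4). Hence $a\le\tilde a$ and $b\ge\tilde b$.

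Moreover,

$$
[-\Delta+V_a+(1+\epsilon)\tilde a(a+\tilde a)](\tilde a-a)\ge(\epsilon-\tilde\epsilon)\tilde m\tilde a>0,
$$

so $a<\tilde a$ everywhere. Thus $\sigma=b/a$ strictly increases with $\epsilon$ wherever $b>0$, and $m/n=(1-\sigma^2)/(1+\sigma^2)$ strictly decreases.

Finally, $\epsilon$ increases with $c_d$ for $c<0$ and decreases with $c_d$ for $c>0$. This proves the monotonicity statements in Results 1 and 3(c).

**Thomas-Fermi limit.** Take $\tilde U=-1$, $\tilde\epsilon=\epsilon$, the unrestricted differences $f_a,f_b$, and $\eta=e^{-\lambda|\mathbf x|}$. This $\eta$ is admissible as a limit of the cutoffs $(e^{-\lambda|\mathbf x|}-e^{-\lambda L})_+$.

Let $D=(n-\tilde n)^2+\epsilon(m-\tilde m)^2$. The potential terms have total density

$$
D+(U+1)(n-\tilde n)\ge\tfrac12D-\tfrac12(U+1)^2 .
$$

Hence

$$
\tilde q_b[\eta f_be^{i\theta}]+\tfrac12\int\eta^2D\le\tfrac12\int\eta^2(U+1)^2+2\lambda^2\int\eta^2(f_a^2+f_b^2). \tag{C2}
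$$

We absorb the last term as follows. First,

$$
D\ge2\epsilon\big[(a^2-\tilde a^2)^2+(b^2-\tilde b^2)^2\big]\ge\epsilon f_a^2+2\epsilon\tilde b^2f_b^2 .
$$

Second, $\tilde q_b\ge0$ on these functions and $\tilde V_b\ge-2$. For $0<t\le1$ this gives

$$
\tilde q_b[\eta f_be^{i\theta}]\ge t\int\eta^2(r^{-2}-2)f_b^2 .
$$

Choose $t=\lambda^2=\epsilon\,\tilde b(1/2)^2/8$. Treating $r\le1/2$ and $r\ge1/2$ separately, we find $t(r^{-2}-2)+\epsilon\tilde b^2/2\ge2t$. Also $\epsilon/4\ge2t$.

So $\tilde q_b$ and $\frac14\int\eta^2D$ together dominate the last term of (C2). What remains is Eq. (10).

## Appendix D: Bounds on the core radius

We work in the plane and put $p=1-n$. Equation (3) gives

$$
\tfrac12\Delta n=a'^2+b'^2+b^2/r^2-pn+\epsilon m^2,
$$

which excludes a maximum with $n>1$. Together with Eq. (4), this gives $0\le p\le1/2$.

**1. Sum rule.** Let $W=(p^2+\epsilon m^2)/2$. Equation (3) implies

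$$
\big[r^2(a'^2+b'^2-W)-b^2\big]'=-2rW .
$$

Integration yields the known quantization identity [8,17]

$$
\|p\|^2+\epsilon\|m\|^2=\pi . \tag{D1}
$$

Since $\|m\|^2=\pi R^2$, Eq. (6) will follow from $\epsilon\|m\|\le\|p\|\le3\epsilon\|m\|$.

**2. Lower bound on $p$.** Multiply $-\Delta a=(p-\epsilon m)a$ by $m/a$ and integrate. By Eq. (4),

$$
\int(p-\epsilon m)m=\int\big[(1+\sigma^2)a'^2-2\sigma a'b'\big]\ge0 .
$$

The Cauchy-Schwarz inequality gives $\|p\|\ge\epsilon\|m\|$.

**3. A barrier for $\sigma$.** The ratio $\sigma=b/a$ satisfies

$$
\sigma''+\Big(\frac1r+\frac{2a'}a\Big)\sigma'-\frac{\sigma}{r^2}+2\epsilon m\sigma=0 .
$$

Put $\bar\sigma=r/\sqrt{r^2+\xi^2}$ and $w=\sigma/\bar\sigma$. Then $w$ is regular at the origin, tends to 1 at infinity, and obeys

$$
w''+\Big(\frac1r+\frac{2\bar\sigma'}{\bar\sigma}+\frac{2a'}a\Big)w'
+\Big[2\epsilon m+\frac{2a'\bar\sigma'}{a\bar\sigma}-\frac{r^2+4\xi^2}{(r^2+\xi^2)^2}\Big]w=0 .
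$$

Suppose that $w$ has a maximum greater than 1. The derivative terms are nonpositive there, and at $r=0$ they reduce to $4w''(0)\le0$. Since $n\le1$ and $\sigma>\bar\sigma$,

$$
2\epsilon m\le2\epsilon\,\frac{1-\bar\sigma^2}{1+\bar\sigma^2}=\frac2{2r^2+\xi^2}<\frac{r^2+4\xi^2}{(r^2+\xi^2)^2}.
$$

Because $a'\le0$, the square bracket is negative, which is a contradiction. Thus $\sigma\le\bar\sigma$.

This is the lower bound in Eq. (7). It is also equivalent to $b^2/r^2\le\epsilon m$.

In addition, $r^{-3}[r^3(b/r)']'=-(p+\epsilon m)b/r\le0$, so $0\le b'\le b/r$. Altogether,

$$
b'^2\le b^2/r^2\le\epsilon m . \tag{D2}
$$

**4. Upper bound on $p$.** We show that $p\le3\epsilon m$ pointwise. For $\epsilon\ge1/3$ this follows from $m-p=2a^2-1\ge0$.

For $\epsilon<1/3$, consider

$$
Z=p-3\epsilon m=1-(1+3\epsilon)a^2-(1-3\epsilon)b^2 ,
$$

which vanishes at infinity. Equation (3) gives

$$
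\tfrac12\Delta Z=K-G,
$$

where

$$
\begin{aligned}
K&=p(1-p+3\epsilon m)-\epsilon m\,[m+3\epsilon(1-p)],\\
G&=(1+3\epsilon)a'^2+(1-3\epsilon)(b'^2+b^2/r^2).
\end{aligned}
$$

Suppose that $Z$ has a positive maximum. There $Z'=0$, so $(1+3\epsilon)|a'|=(1-3\epsilon)\sigma b'$. With (D2), this gives

$$
G\le(1-3\epsilon)(2+\sigma^2)\,\epsilon m .
$$

At fixed $m$, the quantity $K$ increases with $p$ for $p\le1/2$. Since $p>3\epsilon m$ at the maximum,

$$
K\ge\epsilon m\,[3(1-\epsilon)-(1-9\epsilon^2)m].
$$

Using $m\le1-\sigma^2$, we conclude that

$$
K-G\ge\epsilon m\,[3(1-\epsilon)-(1-3\epsilon)(3+3\epsilon)]=3\epsilon^2(1+3\epsilon)m>0 .
$$

This is impossible at a maximum. Hence $p\le3\epsilon m$, and Eq. (6) follows from (D1).

Finally, $m$ is nonincreasing, so $\pi r^2m(r)^2\le\pi R^2\le\pi\xi^2$. With $n\ge1/2$, this gives the upper bound in Eq. (7).

## Appendix E: Second variation

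The two terms on the right of Eq. (8) occur explicitly in $Q$. It remains to show that the rest is nonnegative in each plane of constant $z$. That remainder is continuous in $H^1(\mathbb R^2)$, so by density we may assume that $\chi$ vanishes near the axis.

We use the positive-solution method of Refs. [10,12]. Let $\mathsf M(r)$ be a symmetric matrix with $\mathsf M_{ij}\le0$ for $i\ne j$. Suppose that $-w''-w'/r+\mathsf Mw=0$ has a solution with all $w_i>0$. For $f_i=w_ih_i$, integration by parts gives

$$
\int\big(|f'|^2+f\cdot\mathsf Mf\big)r\,dr=\int\Big[\sum_iw_i^2h_i'^2-\sum_{i<j}\mathsf M_{ij}w_iw_j(h_i-h_j)^2\Big]r\,dr\ge0 . \tag{E1}
$$

For the spin vortex, write $\chi=\delta\mathbf u+i\delta\mathbf v$ and set $\alpha=\delta u_z$, $\beta=\delta v_x+i\delta v_y$. For the half-quantum vortex, set $\alpha=\operatorname{Re}\chi_+$, $\beta=\chi_-$. Let $\beta_r=\operatorname{Re}(e^{-i\theta}\beta)$.

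Expanding Eq. (2), the planar form is $Q_1+Q_2$. For both vortices,

$$
Q_1=q_a[\alpha]+q_b[\beta]+2\int\big[(a\alpha+b\beta_r)^2+\epsilon(a\alpha-b\beta_r)^2\big].
$$

The second part is

$$
\begin{aligned}
Q_2^{\rm spin}&=q_a[\delta\mathbf u_\perp]+q_b[\delta v_z]+2\epsilon\int(a\,\delta v_z+b\,\delta u_r)^2,\\
Q_2^{\rm half}&=q_a[\operatorname{Im}\chi_+]+\tfrac12(q_a+q_b)[\chi_0]+\epsilon\int|a\chi_0+be^{i\theta}\chi_0^*|^2 .
\end{aligned}
$$

Each form splits into angular blocks. By (B1), a block is nonnegative whenever the arguments of $q_b$ in it are centered. Only three types of block remain.

**1. Translation block of $Q_1$.** Harmonics of order $j$ in $\alpha$ and $e^{-i\theta}\beta$ produce harmonics $1\pm j$ in $\beta$. Only $j=1$ is uncentered. It consists of two decoupled rotated copies of

$$
\alpha=-f_1\cos\theta,\qquad\beta=e^{i\theta}(f_2\cos\theta-if_3\sin\theta).
$$

Up to a factor $\pi$, the form is that of (E1) with

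$$
\begin{aligned}
f\cdot\mathsf Mf={}&(r^{-2}+V_a)f_1^2+V_b(f_2^2+f_3^2)+\frac{2(f_2-f_3)^2}{r^2}\\
&+2(af_1-bf_2)^2+2\epsilon(af_1+bf_2)^2 .
\end{aligned}
$$

The nonzero off-diagonal entries are $-2(1-\epsilon)ab$ and $-2/r^2$, and both are negative.

Differentiating Eq. (3) shows that $w=(-a',b',b/r)$ is a solution. It is nonnegative by Eq. (4). Since $w_3>0$, the equation for $w_2$ excludes a zero of $w_2$ at $r>0$. The equation for $w_1$ then excludes a zero of $w_1$. So (E1) applies.

**2. Phase block of $Q_2^{\rm spin}$.** The mean of $\delta v_z$ couples only to the axisymmetric part of $\delta u_r$. With $\delta v_z=f_1(r)$ and $\delta\mathbf u_\perp=-f_2(r)\hat{\mathbf r}$,

$$
f\cdot\mathsf Mf=V_bf_1^2+(r^{-2}+V_a)f_2^2+2\epsilon(af_1-bf_2)^2 .
$$

The off-diagonal entry is $-2\epsilon ab$. Since $V_a-V_b=2\epsilon m$, the pair $w=(a,b)$ is a positive solution.

**3. Spin-rotation block of $Q_2^{\rm half}$.** Harmonic $j$ of $\chi_0$ couples only to harmonic $1-j$. The uncentered block is $\chi_0=\gamma_0(r)+\gamma_1(r)e^{i\theta}$. With $f_1=|\gamma_0|$ and $f_2=|\gamma_1|$, it is bounded below by $2\pi$ times the form (E1) with

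$$
f\cdot\mathsf Mf=(n-1+\epsilon n)(f_1^2+f_2^2)+\frac{f_2^2}{r^2}-4\epsilon abf_1f_2 .
$$

By Eq. (3), $w=(a,b)$ is again a positive solution.

All blocks are therefore nonnegative, which proves Eq. (8).
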